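# Learning How: Axiomatizability and Complexity of Dynamic Knowing How Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the uncertainty-based semantics for *knowing how* of Areces, Fervari, Saravia and Velázquez-Quesada, an agent learns by coming to tell plans apart. We determine which of the resulting logics are recursively axiomatizable, and we find the exact complexity of each. If the plans to be distinguished are named in the formula, satisfiability is complete for alternating doubly exponential time with polynomially many alternations. If they are quantified and agents learn one at a time, it is 3NExpTime-complete. If two agents can learn together, validity is many-one equivalent to true second-order arithmetic. Announcements about states behave very differently. We axiomatize standard public announcements, over both uncertainty-based models and Wang's original semantics, and prove that satisfiability remains NP-complete.

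## 1 Introduction

Epistemic logic describes what an agent knows in terms of the situations she cannot tell apart [15]. This representation also explains how knowledge changes: to learn is to lose uncertainty. Dynamic epistemic logic develops the idea for *knowing that* [12].

Wang [21, 22] proposed a logic for a different notion, *knowing how*. His formula $\mathsf{Kh}(\psi,\varphi)$ says that some plan reliably leads from $\psi$-states to $\varphi$-states. Areces, Fervari, Saravia and Velázquez-Quesada [5] brought uncertainty into this picture. In their models each agent has an indistinguishability relation between plans. She knows how to reach a goal when a whole class of indistinguishable plans reaches it.

The static logic does not detect this uncertainty. As observed in [5], it is complete for models in which every class is a singleton. Uncertainty becomes visible when it changes, and [5] closes by proposing a dynamic theory. The same authors introduced the basic operators in [6]. The *refinement* $\langle\sigma\not\sim\tau\rangle$ splits a class so as to separate the plans $\sigma$ and $\tau$. The *arbitrary refinement* $\langle\not\sim\rangle$ does so for some pair of plans. Thus $\langle\not\sim\rangle\mathsf{Kh}_i(\psi,\varphi)$ says that agent $i$ can *learn how* to achieve $\varphi$ given $\psi$. To our knowledge, it has remained open whether these logics are decidable, or even axiomatizable.

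**Contributions.** We settle both questions for every combination of these operators and every choice of the groups of agents they affect.

1. With named refinements only, satisfiability is complete for alternating doubly exponential time with polynomially many alternations.
2. With arbitrary refinements for individual agents, it is 3NExpTime-complete. This covers the single-agent logic of learning how.
3. With an arbitrary refinement shared by two agents, validity is many-one equivalent to true second-order arithmetic. No effective proof system is complete, even with an $\omega$-rule.
4. For standard public announcements, we give a complete axiom system and prove NP-completeness, under the semantics of both [5] and [21].

**Outline.** Section 2 reviews related work, and Section 3 defines the logics and states the main theorem. Section 4 proves its upper bounds. Section 5 shows how refinements simulate quantifiers, which yields the lower bounds in Sections 6 and 7. Section 8 treats public announcements, and Section 9 concludes.

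## 2 A brief review of the literature

The static logics are well understood. The uncertainty-based logic is axiomatized and shown NP-complete in [5]. For Wang's logic, a $\Sigma^p_2$ bound on satisfiability [3] was recently improved to NP-completeness [2], and model checking is PSpace-complete [11]. Distributed knowing how has been axiomatized in a related framework [17], and its model checking problem has been classified [23].

Less is known about dynamics. Wang suggested adding public announcements, which cannot be eliminated by reduction axioms [21, 22]. The closest work to ours is [6]. It axiomatizes variants of ontic updates over a restricted class of models, and it studies semantic properties of the refinement operators. Reduction axioms for simpler epistemic updates have also been studied in a language enriched with action modalities [19].

Our classification has precedents elsewhere in modal logic. Propositional quantifiers are decidable over one S5 modality [13], but have the strength of second-order logic over two [1]. Arbitrary announcement logic is undecidable [14], although it has an infinitary axiomatization [7, 8]. Changes to a model have been used as memory in undecidability proofs for relation-changing logics [4]. The particular difficulty here is that formulas are never evaluated at a plan or a class, and no modality follows the indistinguishability relation. Besides the method of Section 5, we use standard counting games, tilings [9] and iterated binary counters [20].

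## 3 Logics of learning how

Fix countably infinite sets $\mathsf{Prop}$ and $\mathsf{Act}$, and a finite non-empty set $\mathsf{Agt}$ of agents. A *group* is a non-empty set of agents. A *plan* is a word in $\mathsf{Act}^*$.

**Definition 1 (Models [5]).** A *labeled transition system* (LTS) consists of a non-empty set $W$ of states, relations $R_a\subseteq W\times W$ for $a\in\mathsf{Act}$, and a labeling $V:W\to2^{\mathsf{Prop}}$. A *model* $M$ adds, for each agent $i$, a non-empty family $S_i$ of pairwise disjoint non-empty sets of plans, called the *classes* of $i$.

An agent is *fully aware* if her classes cover $\mathsf{Act}^*$. We call a model *finite* if it has finitely many states, transitions, and plans occurring in classes.

Relations $R_\sigma$ for plans are defined by composition. The plan $a_1\cdots a_m$ is *strongly executable* (SE) at $w$ if, for each $j<m$, every state in $R_{a_1\cdots a_j}(w)$ has an $a_{j+1}$-successor.

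**Definition 2 (Knowing how [5]).** The *static language* extends propositional logic with formulas $\mathsf{Kh}_i(\psi,\varphi)$. Such a formula holds iff there is $\pi\in S_i$ such that every plan in $\pi$ is SE at all $\psi$-states and leads from them only to $\varphi$-states.

We write $M\models\varphi$ when $\varphi$ holds at every state. The universal modality is definable by $\mathsf A\varphi:=\bigvee_i\mathsf{Kh}_i(\neg\varphi,\bot)$.

**Definition 3 (Refinement).** Let $\sigma,\tau$ be plans and $G$ a group. A *$(\sigma,\tau)$-refinement of $M$ for $G$* has the same LTS as $M$, and its classes are obtained as follows. If $i\in G$ and $\sigma\ne\tau$ lie in the same class $\pi\in S_i$, then $\pi$ is replaced by the two parts of some partition $\pi=\pi_1\uplus\pi_2$ with $\sigma\in\pi_1$ and $\tau\in\pi_2$. All other classes are kept. We put:

- $M,w\models\langle\sigma\not\sim\tau\rangle_G\,\varphi$ iff $M',w\models\varphi$ for some $(\sigma,\tau)$-refinement $M'$ of $M$ for $G$;
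- $M,w\models\langle\not\sim\rangle_G\,\varphi$ iff $M,w\models\langle\sigma\not\sim\tau\rangle_G\,\varphi$ for some plans $\sigma,\tau$.

The operators of [6] correspond to $G=\mathsf{Agt}$. The goal-directed variant $\langle\not\sim\rangle_G(\mathsf{Kh}_i(\psi,\varphi)\wedge\chi)$ is interdefinable with $\langle\not\sim\rangle_G$, since $\mathsf{Kh}_i(\bot,\bot)$ is valid.

For sets of groups $\mathcal N$ and $\mathcal A$, not both empty, let $\mathcal L(\mathcal N,\mathcal A)$ extend the static language with all $\langle\sigma\not\sim\tau\rangle_G$ for $G\in\mathcal N$ and with $\langle\not\sim\rangle_G$ for $G\in\mathcal A$. Let $\mathrm{2AExp_{pol}}$ be the class of problems decided by alternating machines in time $2^{2^{\mathrm{poly}(n)}}$ with $\mathrm{poly}(n)$ alternations. Let $\mathrm{Th}_2(\mathbb N)$ be the set of true sentences of second-order arithmetic.

**Theorem 4 (Trichotomy).** *Satisfiability for $\mathcal L(\mathcal N,\mathcal A)$ is:*

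1. *$\mathrm{2AExp_{pol}}$-complete, if $\mathcal A=\varnothing$;*
2. *3NExpTime-complete, if $\mathcal A\neq\varnothing$ and all its groups are singletons;*
3. *many-one equivalent to $\mathrm{Th}_2(\mathbb N)$ otherwise. In this case validity is also equivalent to $\mathrm{Th}_2(\mathbb N)$, and validity over finite models is $\Pi^0_1$-complete.*

*The three lower bounds for satisfiability hold already over models with finitely many states and fully aware agents.*

*Remark.* We allow $\sigma=\tau$, which changes nothing. This convention is used only for the upper bound in item 2. If one requires $\sigma\neq\tau$, an idle step is still available to an agent unless her only class is $\mathsf{Act}^*$. That bound then holds with this one case excluded.

## 4 Small models and upper bounds

Fix a formula $\varphi$ of length $n$, with set of variables $P$. Call a plan *named* if it is an argument of a modality in $\varphi$. The *valuation* of a state $w$ is $V(w)\cap P$. Let $\mathcal V$ be the set of valuations realized in the model at hand.

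The *effect* of a plan $\sigma$ is a function $\mathrm{eff}_\sigma:\mathcal V\to2^{\mathcal V}$. If $\sigma$ is SE at all states with valuation $u$, then $\mathrm{eff}_\sigma(u)$ is the non-empty set of valuations it reaches from them. Otherwise $\mathrm{eff}_\sigma(u)=\varnothing$. If $\psi$ and $\chi$ define the sets of valuations $U$ and $T$, then $\pi$ witnesses $\mathsf{Kh}_i(\psi,\chi)$ iff
$$\varnothing\ne\mathrm{eff}_\sigma(u)\subseteq T\quad\text{for all }\sigma\in\pi,\ u\in U.\tag{1}$$
By induction, truth at a state depends only on its valuation, on $\mathcal V$, on the classes, and on the effects of plans.

**Definition 5.** The *label* of a plan is its effect, together with the plan itself if it is named. The *$k$-profile* of a class records its number of plans with each label, truncated at $2^k$. We write $M\approx_kM'$ if the two models have the same $\mathcal V$ and, for each agent, the same number of classes of each $k$-profile, truncated at $k+1$.

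**Lemma 6.** *Suppose all groups in $\mathcal A$ are singletons and $M\approx_kM'$. Then states of $M$ and $M'$ with the same valuation agree on all subformulas of $\varphi$ with at most $k$ nested refinements.*

*Proof.* We use induction on the subformula. The Boolean cases are immediate. By (1), being a witness depends only on the $0$-profile, which handles $\mathsf{Kh}_i$.

For refinements, let $M\approx_{k+1}M'$. By symmetry, it suffices to match each refinement of $M$ with one of $M'$ so that the results are related by $\approx_k$. Idle steps match each other, since $\approx_{k+1}$ implies $\approx_k$.

Suppose that a class $\pi$ of some agent is split into $\pi_1,\pi_2$. Choose a class $\pi'$ of that agent in $M'$ with the same $(k+1)$-profile. For each label, distribute the plans of $\pi'$ as follows.

- If $\pi$ has fewer than $2^{k+1}$ plans with that label, copy the two counts exactly.
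- Otherwise, if one part has fewer than $2^k$ such plans, copy that count and put the rest in the other part.
- Otherwise, give each part at least $2^k$ plans.

The resulting parts have the $k$-profiles of $\pi_1$ and $\pi_2$. The counts of the remaining classes agree up to $k+1$, so $\approx_k$ holds for this agent.

For $\langle\not\sim\rangle_{\{i\}}$, any two plans from opposite parts produce the required split. For $\langle\sigma\not\sim\tau\rangle_G$, the labels ensure that $\sigma,\tau$ share a class in $M'$ iff they do in $M$, and that they end in the appropriate parts. We can therefore treat each agent of $G$ separately. ∎

**Lemma 7.** *Suppose all groups in $\mathcal A$ are singletons. If $\varphi$ is satisfiable, it has a finite model with doubly exponentially many states, classes of doubly exponential size, and triply exponentially many classes. If $\mathcal A=\varnothing$, doubly exponentially many classes suffice.*

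*Proof.* A model has at most $L=n+2^{2^{2n}}$ labels, and so at most $(2^n+1)^L$ different $n$-profiles. For each agent, truncate the number of classes of each profile at $n+1$. In each class, truncate the number of plans with each label at $2^n$. By Lemma 6, $\varphi$ remains satisfied.

If $\mathcal A=\varnothing$, a class without named plans is never split. By (1), it matters only through the function sending $u$ to $\varnothing$ if some $\mathrm{eff}_\sigma(u)$ is empty, and to $\bigcup_\sigma\mathrm{eff}_\sigma(u)$ otherwise. Keeping one such class per function leaves at most $L$ classes per agent, including those with named plans.

It remains to shrink the LTS. Let $o(w,\epsilon)=\{V(w)\cap P\}$. Let $o(w,a\rho)$ be $\{\mathrm{fail}\}$ if $R_a(w)=\varnothing$, and $\bigcup_{v\in R_a(w)}o(v,\rho)$ otherwise. These sets determine effects.

Call two states equivalent if they agree on $o(\cdot,\rho)$ for $\rho=\epsilon$ and for every suffix $\rho$ of a named plan. There are at most $2^{(2^n+1)(n+1)}$ equivalence classes. Keep one representative $\bar w$ of each, and for actions $a$ occurring in $\varphi$ put $R'_a(\bar w)=\{\bar v:v\in R_a(\bar w)\}$. Induction on these suffixes shows that $o(\bar w,\rho)$ is unchanged. Hence named plans keep their effects.

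Finally, replace each remaining unnamed plan $\sigma$ by a fresh action. This action leads from every state with valuation $u$ to all states with valuation in $\mathrm{eff}_\sigma(u)$. All labels are preserved, so Lemma 6 applies again. ∎

**Proposition 8.** *The upper bounds of Theorem 4 hold.*

*Proof.* For items 1 and 2, guess the model of Lemma 7. In item 1, evaluate $\varphi$ by following the semantic clauses with an alternating machine. Each operator costs a bounded number of alternations and time polynomial in the doubly exponential model.

In item 2, evaluate $\varphi$ deterministically. Every model encountered has at most triply exponentially many refinements, and the recursion has depth at most $n$. The total time is triply exponential.

For item 3, replace the LTS by a countable elementary substructure. This preserves $\mathcal V$ and all effects, which are first-order definable, so it preserves satisfaction. A countable model is coded by a set of numbers. For given $\varphi$, the semantic clauses then unfold effectively into a sentence of second-order arithmetic expressing satisfiability. Finite satisfiability is recursively enumerable, since truth in a finite model is decidable. ∎

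## 5 Refinements as quantifiers

A knowing how formula says that some class has a property, without saying which class. Suppose, however, that a single refinement creates two new abilities and that no class provides both. Their witnesses must then be the two halves of the class that was split. In this way a formula can pick a class and return to it later, as with a bound variable.

Fix a variable $g$. A *feature* is a propositional formula $\theta$. A plan *has* $\theta$ if it is SE at all $\theta$-states and leads from them only to $g$-states. A *marker* is a finite set of features, written as a word. We identify a marker $\alpha$ with the set of plans having all its features, and define
$$K_i\alpha:=\mathsf{Kh}_i\big(\textstyle\bigvee\alpha,\ g\big).$$
This formula says that some class of $i$ is included in $\alpha$.

**Lemma 9.** *Let $\theta_1,\dots,\theta_m$ be features, and let $u_1,\dots,u_m$ be distinct valuations omitting $g$. Suppose that, among $u_1,\dots,u_m,\{g\}$, each $\theta_j$ holds exactly at $u_j$. Then any assignment of sets of these features to actions is realized in an LTS with $m+1$ states. In it, plans of length other than one have none of the features.*

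*Proof.* Take one state for each of these valuations. Draw an $a$-edge from $u_j$ to $\{g\}$ iff $a$ is assigned $\theta_j$. ∎

All the features used below satisfy this hypothesis. We can thus describe a model by listing plans, their features and their classes.

Certain variables will be called *sorts*, each *owned* by one agent. Let $\mathrm{Sorted}_i$ be the conjunction of $\neg K_i(vw)$ over distinct sorts $v,w$ of $i$. Let $\Diamond$ be a refinement modality whose group contains $i$. For markers $\alpha,\beta$ that share a sort of $i$, define
$$\begin{aligned}
\mathrm{off}_i(\alpha,\beta)&:=\neg K_i\alpha\wedge\neg K_i\beta,\\
\mathrm{on}_i(\alpha,\beta)&:=K_i\alpha\wedge K_i\beta\wedge\neg K_i(\alpha\beta),\\
\langle\alpha|\beta\rangle\varphi&:=\mathrm{off}_i(\alpha,\beta)\wedge\Diamond\big(\mathrm{on}_i(\alpha,\beta)\wedge\mathrm{Sorted}_i\wedge\varphi\big).
\end{aligned}$$

**Lemma 10.** *Let $M\models\mathrm{off}_i(\alpha,\beta)$, and let $M'$ be a refinement of $M$. Then $M'\models\mathrm{on}_i(\alpha,\beta)$ iff a class of $i$ was split into parts $A\subseteq\alpha$ and $B\subseteq\beta$. In that case $A$ is the only class of $i$ in $M'$ included in $\alpha$. Hence $M'\models K_i(\alpha\gamma)$ iff $A\subseteq\gamma$.*

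*Proof.* If $\mathrm{on}_i(\alpha,\beta)$ holds, the witnesses for $K_i\alpha$ and $K_i\beta$ are new and distinct. So they are the two parts.

Conversely, suppose a class was split in this way. If $A\subseteq\beta$ or $B\subseteq\alpha$, then $A\cup B$ contradicts $\mathrm{off}_i(\alpha,\beta)$. No old class is included in either marker. All the claims follow. ∎

A pair $(A,B)$ that $\langle\alpha|\beta\rangle$ can produce is an *$(\alpha,\beta)$-cut*, and $A$ is its *body*. For a sort $v$, let $S(v)$ be the set of its owner's classes that are included in $v$.

**Lemma 11.** *Let $M\models\mathrm{Sorted}_i$, and let $\alpha,\beta$ contain the sort $v$ of $i$. For a fixed LTS and modality, the set of $(\alpha,\beta)$-cuts depends only on $S(v)$. Performing one leaves $S(w)$ unchanged for every other sort $w$ of $i$.*

*Proof.* The formula $\mathrm{off}_i(\alpha,\beta)$ concerns only $S(v)$, and the class being split belongs to $S(v)$. An arbitrary refinement can produce any split. A named one can produce exactly those that separate its two plans. After the split, $\mathrm{Sorted}_i$ says that neither part is included in another sort of $i$. The original class was not included in one either. ∎

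Agents not mentioned in any $\mathsf{Kh}$-subformula do not affect truth, so we ignore their classes.

## 6 Lower bounds for one agent

In this section all sorts belong to one agent, whose index we omit. Fix $n\ge2$, and let $D_0=\{0,\dots,n-1\}$ and $D_{k+1}=2^{D_k}$. We identify $x\in D_{k+1}$ with the number $\sum_{z\in x}2^z$.

An *$n$-formula* is a first-order formula with variables of levels 1, 2 and 3, intended to range over $D_1$, $D_2$ and $D_3$. Its atoms are $j\in x$, $x\in u$, $u\in Z$ and $t(Z)$. Here $j\in D_0$, the variables $x,u,Z$ have levels $1,2,3$, and $t$ belongs to a finite set of *colours*. No variable is quantified within its own scope.

At each level, the following formulas have size polynomial in $n$. The variables $z,z'$ lie one level below $x,y$, quantifiers over $D_0$ are expanded, and successor is cyclic.
$$\begin{aligned}
x=0&:\quad\forall z\,(z\notin x),\\
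x=y&:\quad\forall z\,(z\in x\leftrightarrow z\in y),\\
x<y&:\quad\exists z\,\big(z\notin x\wedge z\in y\wedge\forall z'(z<z'\to(z'\in x\leftrightarrow z'\in y))\big),\\
y=x+1&:\quad\forall z\,\big((z\in x\leftrightarrow z\notin y)\leftrightarrow\forall z'(z'<z\to z'\in x)\big).
\end{aligned}$$
For $k\ge2$, the even and odd bits of an element of $D_k$ form two coordinates below $\sqrt{|D_k|}$. Since $z$ is even iff $0\notin z$, relativizing $z,z'$ defines the same relations on each coordinate.

### 6.1 The translation

Treat every first-order variable as a sort, and reserve one further sort $x_0$ of level 1. The other features are the colours, the variables $b,h,l,r,q_0,\dots,q_{n-1}$, and, for $a\in D_1$, the formulas
$$d_a:=d\wedge\bigwedge_{j\in a}p_j\wedge\bigwedge_{j\in D_0\setminus a}\neg p_j,\qquad e_a:=e\wedge\bigwedge_{j\in a}p_j\wedge\bigwedge_{j\in D_0\setminus a}\neg p_j.$$

Put $\langle v\rangle:=\langle vb|vh\rangle$, with dual $[v]$. Performing such a cut *selects* a *$v$-body*. At level 3 we also use the *inner cut* $\langle vbl|vbr\rangle$, which can only split the selected body. If only named refinements are available, choose distinct actions $\sigma_v,\tau_v,\rho_v$ for each sort. Selection then uses $\langle\sigma_v\not\sim\tau_v\rangle_G$, and the inner cut uses $\langle\sigma_v\not\sim\rho_v\rangle_G$.

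The *value* of a body $A$ is defined according to its level.

1. At level 1, it is $\{j:A\subseteq q_j\}$.
2. At level 2, it is $\{a:A\subseteq d_a\}$.
3. At level 3, it is the set of all $u\in D_2$ for which some inner cut of $A$ has a body $A'$ with
$$u=\{a:A'\subseteq d_a\}=\{a:A'\not\subseteq e_a\}.\tag{2}$$

The colours of $A$ are those $t$ with $A\subseteq t$. For $f\in\{d,e\}$, define
$$H_f(\alpha,x):=\mathsf{Kh}\Big(\textstyle\bigvee\alpha\vee\big(f\wedge\bigwedge_j(p_j\leftrightarrow K(xbq_j))\big),\ g\Big).$$
When a body of value $a$ has been selected for $x$, this formula is equivalent to $K(\alpha f_a)$. The translation $*$ commutes with Boolean connectives and satisfies
$$(j\in x)^*=K(xbq_j),\quad (x\in u)^*=H_d(ub,x),\quad t(Z)^*=K(Zbt),\quad(\exists v\,\theta)^*=\langle v\rangle\theta^*,$$
$$(u\in Z)^*=\langle Zbl|Zbr\rangle[x_0]\Big(\big(H_d(Zbl,x_0)\leftrightarrow H_d(ub,x_0)\big)\wedge\big(H_e(Zbl,x_0)\leftrightarrow\neg H_d(ub,x_0)\big)\Big).$$

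We take at least two sorts of each level, including $x_0$ and all auxiliary variables. Let $\mathrm{Full}$ be the conjunction, over ordered pairs of distinct sorts $v,w$ of the same level, of
$$\exists v\,(v=0)\ \wedge\ \forall v\,\exists w\,(w=v+1).$$

**Lemma 12.** *Let $M\models\mathrm{Sorted}$. Then $M\models\mathrm{Full}^*$ iff every sort of level $k$ has bodies of all values in $D_k$, for $k=1,2,3$. In that case, for every $n$-sentence $\theta$ without $x_0$, we have $M\models\theta^*$ iff $\theta$ is true when each variable ranges over its bodies, read through their values and colours.*

*Proof.* By Lemma 11, a cut for one sort changes neither the available nor the selected bodies of other sorts. Hence $\langle v\rangle$ is an existential quantifier over the $v$-bodies of $M$. By Lemma 10, the atoms $j\in x$, $x\in u$ and $t(Z)$ are translated correctly.

The conjuncts of $\mathrm{Full}$ for level 1 therefore have their intended meaning. By induction on values, they hold iff every level 1 sort takes all values. Given this, the same argument applies at level 2. Once $x_0$ takes all values, $(u\in Z)^*$ expresses (2). So the argument applies at level 3, and all atoms are translated correctly. ∎

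### 6.2 Named refinement

**Proposition 13.** *Satisfiability is $\mathrm{2AExp_{pol}}$-hard with named refinements alone.*

*Proof.* We first show that a colourless $n$-sentence $\theta$ is true over $D_1,D_2,D_3$ iff $\mathrm{Sorted}\wedge\mathrm{Full}^*\wedge\theta^*$ is satisfiable. By Lemma 12, it suffices to give one sorted model in which all values are available.

For each sort $v$, take a single class consisting of the following plans.

| Plan | Features besides $v$ |
|---|---|
| $\sigma_v$ | $b,l$, and all $q_j,d_a,e_a$ |
| $\rho_v$ | $b,r$, and all $q_j,d_a,e_a$ |
| $\tau_v$ | $h$ |
| $\delta_{v,a}$ for $a\in D_1$ (level 1) | $b,h,l,r$, and $q_j$ for $j\in a$ |
| $\delta_{v,u}$ for $u\in D_2$ (levels 2, 3) | $b,h,l,r$; $d_a$ for $a\in u$; $e_a$ for $a\notin u$ |

The bodies consist of $\sigma_v$, $\rho_v$ and any set of $\delta$-plans. At levels 1 and 2, a body with a single $\delta$-plan has that plan's index as its value.

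At level 3, consider the body whose indices form a set $Y\subseteq D_2$. An inner body consists of $\sigma_v$ and the plans indexed by some $Y'\subseteq Y$. The two sets in (2) are then $\bigcap Y'$ and $\bigcup Y'$, where $\bigcap\varnothing=D_1$. They coincide iff $Y'$ is a singleton. Hence the body has value $Y$.

Now take a language in $\mathrm{2AExp_{pol}}$. By the usual quantifier normal form for alternation [10], membership of $w$ has the form
$$Q_1y_1\cdots Q_my_m\in\{0,1\}^T:\quad\mathcal M\text{ accepts }(w,y_1,\dots,y_m).$$
Here $T=2^{2^s}$, the numbers $m,s$ are polynomial in $|w|$, and $\mathcal M$ is a deterministic one-tape polynomial-time machine. Place $w$ at the start of its tape, and $y_j$ on the cells from $jT$ to $(j+1)T-1$. Choose $n$ polynomial in $|w|$ so that $\sqrt{|D_2|}$ exceeds the input length and the running time.

Read elements of $D_2$ as pairs (instant, cell). Quantify level 3 variables $Y_1,\dots,Y_m$ with $Q_1,\dots,Q_m$, reading $y_j$ off $Y_j$ at instant 0 on its block of cells. Then existentially quantify one level 3 variable per tableau symbol. State, as in the Cook–Levin theorem, that these variables describe an accepting computation on this input.

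This requires only order and successor on coordinates, and the constants $0,\dots,|w|$ and $T,2T,\dots,(m+1)T$. Each constant has polynomially many non-zero bits. Each bit position is an element of $D_1$, definable in size $O(n)$. The resulting $n$-sentence is thus computable in polynomial time. ∎

### 6.3 Arbitrary refinement

An arbitrary refinement can also choose among many classes. This allows the model to store a colouring of $D_3$.

**Proposition 14.** *Satisfiability is 3NExpTime-hard with $\langle\not\sim\rangle_{\{i\}}$ alone.*

*Proof.* The following problem is 3NExpTime-complete, by the standard encoding of computations as tilings (see [9]). The input consists of $n$ in unary, a finite set of tiles with horizontal and vertical compatibility relations, and a tile $t_0$. The question is whether the square of side $\sqrt{|D_3|}$ can be tiled with $t_0$ at the origin.

Use the tiles as colours. With two level 3 variables $Z,Z'$, let $\theta$ state the following.

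- Every $Z$ has exactly one colour, which is $t_0$ if $Z=0$.
- If $Z=Z'$, they have the same colours.
- If $Z'$ is the right or upper neighbour of $Z$, their colours are compatible in that direction.

Suppose $M\models\mathrm{Sorted}\wedge\mathrm{Full}^*\wedge\theta^*$. By Lemma 12, every position is the value of both a $Z$-body and a $Z'$-body. By the second condition, all bodies of these sorts with that value have the same colour. These colours form a tiling.

Conversely, given a tiling, modify the model of Proposition 13 for $v\in\{Z,Z'\}$. Replace the class of $v$ by one class for each $Y\in D_3$. This class consists of fresh copies of $\sigma_v,\rho_v,\tau_v$ and of the plans $\delta_{v,u}$ with $u\in Y$. Remove the feature $h$ from these $\delta$-plans, and give every plan in the class the colour of position $Y$.

Each such class has exactly one body, with value $Y$ and the correct colour. By Lemma 12, the formula holds. ∎

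## 7 Two agents and second-order arithmetic

Let $\Diamond=\langle\not\sim\rangle_G$ with $1,2\in G$. One refinement can now split classes of both agents, and so reveal that these classes overlap. We use this to interpret monadic second-order logic (MSO) over simple undirected graphs. The main difficulty is that a choice made for one agent may also alter the classes of the other.

Fix an MSO sentence $\theta=Q_1X_1\cdots Q_kX_k\,\psi$, with $\psi$ first-order. Every MSO sentence has an equivalent of this form, obtained by simulating individuals with singletons. We assume that the variables of $\psi$ are among $x_1,\dots,x_m$, with $m\ge2$, and that none is requantified. We also assume that equality and edge atoms involve distinct variables.

Agent 1 owns the sorts $x_0,\dots,x_m,X_1,\dots,X_k$. Agent 2 owns the sorts $y,z$. The other features are $b,h,l,r$. In this section, selection is $\langle v\rangle:=\langle vb|vhl\rangle$.

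### 7.1 Selection and adjacency

**Definition 15.** A model is *tidy* if the following hold for agents 1 and 2.

- **(T1)** No plan in a class of $i$ has both $l$ and $r$, both $b$ and $h$, or two sorts of $i$.
- **(T2)** For each sort $v$ and each cut $(A,B)$ available to $\langle v\rangle$, no class of the other agent meets both $A$ and $B$.

Let $\mathrm{Tidy}$ be the conjunction of the following formulas.

- $\neg K_i\alpha\wedge\neg\Diamond K_i\alpha$, for each marker $\alpha$ forbidden to $i$ by (T1).
- $[v]\neg K_{3-i}(vh)$, for each sort $v$ of each agent $i\in\{1,2\}$.

**Lemma 16.** *Every model of $\mathrm{Tidy}$ is tidy. In a tidy model, distinct $v$-bodies are disjoint. Selecting one splits no class of the other agent, does not affect other sorts, and preserves tidiness.*

*Proof.* A plan in a class either forms a singleton class or can be split off as one. This gives (T1).

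Suppose (T2) fails, witnessed by $\sigma\in A$ and $\tau\in B$. Refine on $(\sigma,\tau)$, performing the cut $(A,B)$ for the owner $i$ and splitting off $\{\tau\}$ for the other agent. Then $K_{3-i}(vh)$ holds after a selection of $v$, a contradiction.

By (T1), each class has at most one $v$-body, so distinct bodies are disjoint. By (T2), selection leaves the other agent's classes unchanged. By Lemma 11, it does not affect the owner's other sorts. Finally, it creates no new selection cuts and only makes classes smaller, so tidiness persists. ∎

For sets of plans, write $A\frown B$ if $A\cup B\subseteq l\cup r$ and $A\cap B$ meets both $l$ and $r$. For a sort $v$ of agent 1 and a sort $w$ of agent 2, define
$$\mathrm{adj}(v,w):=\mathrm{off}_1(vbl,vbr)\wedge\mathrm{off}_2(wbl,wbr)\wedge\Diamond\big(\mathrm{on}_1(vbl,vbr)\wedge\mathrm{on}_2(wbl,wbr)\big).$$

**Lemma 17.** *In a tidy model, let $A$ be the only class of agent 1 included in $vb$, and let $B$ be the only class of agent 2 included in $wb$. Then $\mathrm{adj}(v,w)$ holds iff $A\frown B$.*

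*Proof.* If the formula holds, Lemma 10 shows that one refinement splits both $A$ and $B$ into their $l$-parts and $r$-parts. Its two plans lie in $A\cap B$, one in $l$ and the other in $r$.

Conversely, let $A\frown B$. By (T1), neither class is included in $l$ or in $r$, so both $\mathrm{off}$ formulas hold. Refine on an $l$-plan and an $r$-plan of $A\cap B$, splitting both classes by these features. ∎

### 7.2 Set quantifiers

Define
$$\begin{aligned}
\mathrm{Eq}(x_a,x_c)&:=[y]\big(\mathrm{adj}(x_a,y)\leftrightarrow\mathrm{adj}(x_c,y)\big),\\
\mathrm{Edge}(x_a,x_c)&:=\neg\mathrm{Eq}(x_a,x_c)\wedge\langle y\rangle\big(\mathrm{adj}(x_a,y)\wedge\mathrm{adj}(x_c,y)\big),\\
\mathrm{Den}(x_a)&:=\langle x_0\rangle\big(\mathrm{adj}(x_0,z)\wedge\mathrm{Eq}(x_0,x_a)\big),\\
\mathrm{In}(x_a,X_j)&:=\langle z\rangle\big(\mathrm{adj}(X_j,z)\wedge\mathrm{Den}(x_a)\big),\\
\Diamond_j\varphi&:=\langle X_jb|X_jl\rangle\big(\neg K_2(zb)\wedge\varphi\big).
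\end{aligned}$$
Let $\Box_j$ be the dual of $\Diamond_j$. The translation $\theta^\dagger$ replaces atoms by $\mathrm{Eq}$, $\mathrm{Edge}$ and $\mathrm{In}$. It replaces $\exists x_a$ by $\langle x_a\rangle$ and $\exists X_j$ by $\Diamond_j$, and dually for universal quantifiers.

A $\Diamond_j$-step may split a class of agent 2. The following axioms ensure that this does no harm and that every set can be chosen. Put
$$\begin{aligned}
\mathrm{Dom}&:=\langle x_0\rangle\top\wedge\textstyle\bigwedge_{a\ne c}[x_a]\langle x_c\rangle\mathrm{Eq}(x_a,x_c),\\
\mathrm{Rich}_j&:=\neg K_1(X_jl)\wedge\langle X_j\rangle[x_1]\langle z\rangle\Big(\mathrm{adj}(X_j,z)\wedge[x_2]\big(\mathrm{Den}(x_2)\leftrightarrow\mathrm{Eq}(x_1,x_2)\big)\Big).
\end{aligned}$$
Let $\mathrm{Stable}_j$ be the conjunction of all formulas
$$[\bar x]\big((\xi\to\Box_j\xi)\wedge(\neg\xi\to\Box_j\neg\xi)\big).$$
Here $\xi$ is $\mathrm{Eq}(x_a,x_c)$ or $\mathrm{Edge}(x_a,x_c)$ for distinct $a,c\in\{0,\dots,m\}$, or $\mathrm{In}(x_a,X_t)$ for $a\ge1$ and $t<j$. The prefix $[\bar x]$ selects the one or two individual variables displayed in $\xi$. Finally, put
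$$\mathrm{Ax}:=\mathrm{Dom}\wedge\bigwedge_{j=0}^k\Box_1\cdots\Box_j\,\mathrm{Tidy}\wedge\bigwedge_{j=1}^k\Box_1\cdots\Box_{j-1}(\mathrm{Rich}_j\wedge\mathrm{Stable}_j).$$

Let $M\models\mathrm{Ax}$. For an $x_a$-body $A$, let $\nu(A)$ be the set of $y$-bodies $B$ of $M$ with $A\frown B$. By $\mathrm{Dom}$, the set $\Omega$ of these values is non-empty and does not depend on $a$. Let $\Gamma(M)$ be the graph on $\Omega$ in which distinct vertices are adjacent iff they intersect.

**Lemma 18.** *If $M\models\mathrm{Ax}$, then $M\models\theta^\dagger$ iff $\Gamma(M)\models\theta$.*

*Proof.* A *stage $j$ model* is one reached from $M$ by steps $\Diamond_1,\dots,\Diamond_j$. Every stage model is tidy. By Lemma 11, it has the same $x_a$-bodies as $M$.

Say that a stage $j$ model *represents* $U_1,\dots,U_j\subseteq\Omega$ if the following hold after selecting arbitrary bodies $A,A'$ for the displayed variables:

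- $\mathrm{Eq}(x_a,x_c)$ holds iff $\nu(A)=\nu(A')$;
- $\mathrm{Edge}(x_a,x_c)$ holds iff $\nu(A)$ and $\nu(A')$ are adjacent;
- for $a\ge1$ and $t\le j$, $\mathrm{In}(x_a,X_t)$ holds iff $\nu(A)\in U_t$.

By Lemmas 16 and 17, selecting sorts that do not occur in one of these formulas does not affect its truth. The same lemmas show that $M$ represents the empty list.

For a set of plans $B$, put
$$\mathrm{den}(B)=\{\nu(A_0):A_0\text{ is an }x_0\text{-body and }A_0\frown B\}.$$
Whenever $\mathrm{Eq}$ has the meaning above and $B$ is selected for $z$, the formula $\mathrm{Den}(x_a)$ says that $\nu(A)\in\mathrm{den}(B)$.

Let $N$ be a stage $j-1$ model representing $U_1,\dots,U_{j-1}$.

*Claim 1. Let $N'$ be a $\Diamond_j$-successor of $N$, obtained by a cut with body $D$. Then $N'$ represents $U_1,\dots,U_{j-1},U$, where*
$$U=\bigcup\{\mathrm{den}(B):B\text{ is a }z\text{-body of }N'\text{ and }D\frown B\}.\tag{3}$$

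Both $N$ and $N'$ are tidy. Hence selecting individual variables in either model changes neither $S(X_j)$ nor the classes of agent 2. The step from $N$ to $N'$ therefore commutes with these selections. By $\mathrm{Stable}_j$, all the earlier atoms keep their meanings. In particular $\mathrm{Eq}$ does, so Lemma 17 shows that $\mathrm{In}(x_a,X_j)$ defines the set (3).

*Claim 2. Every $U\subseteq\Omega$ arises in this way.*

By $\mathrm{Rich}_j$, there is an $(X_jb,X_jhl)$-cut $(C,H)$ in $N$ with the following property. For each $s\in\Omega$ there is a $z$-body $B_s$ with $C\frown B_s$ and $\mathrm{den}(B_s)=\{s\}$. In particular, $C\subseteq l\cup r$ and $C$ meets $r$. Define
$$D=(C\cap r)\cup\bigcup_{s\in U}(C\cap B_s\cap l).$$
Then $D\subseteq X_jb$ and $(C\setminus D)\cup H\subseteq X_jl$, and both sets are non-empty. Moreover, $\mathrm{Rich}_j$ gives $\mathrm{off}_1(X_jb,X_jl)$, and (T1) guarantees $\mathrm{Sorted}_1$ after any split. So the two sets form a cut.

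Perform this cut using a plan of $D$ and a plan of $H$. By (T2) for $(C,H)$, no class of agent 2 is split. Since $z$-bodies are available in $N$, the formula $K_2(zb)$ is false, and it remains false. Thus we have a $\Diamond_j$-step that leaves the $z$-bodies unchanged.

Distinct $z$-bodies are disjoint. Hence $D\frown B$ holds exactly for the bodies $B=B_s$ with $s\in U$. The set (3) is therefore $U$.

By the two claims, $\Diamond_j$ quantifies over exactly the subsets of $\Omega$. At stage $k$, each $\langle x_a\rangle$ quantifies over $\Omega$, and all atoms have their intended meanings. The lemma follows by induction on $\theta$. ∎

**Lemma 19.** *For every non-empty countable graph $\Gamma$, there is a model $M\models\mathrm{Ax}$ with finitely many states and $\Gamma(M)\cong\Gamma$. If $\Gamma$ is finite, $M$ can be chosen finite.*

*Proof.* Let $s$ range over the vertices. Let $E$ range over the edges and the singletons of vertices. Introduce *nodes* $(x_a,s)$ and $X_j$ for agent 1, and nodes $(y,E)$ and $(z,s)$ for agent 2. Each node has the indicated sort. Link the following pairs:

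- $(x_a,s)$ and $(y,E)$, when $s\in E$;
- $(x_0,s)$ and $(z,s)$;
- $X_j$ and $(z,s)$, for all $j$ and $s$.

For each link, create two plans having $b$ and the sorts of both ends. One also has $l$, and the other has $r$. For each node, create one *handle* having its sort, $h$ and $l$. Each node gives its owner one class, consisting of its handle and the plans of its links. Lemma 9 supplies the LTS.

Selection can only separate a handle from the rest of its class. The other agent has no class containing that handle, so $\mathrm{Tidy}$ holds. Two bodies of different agents are related by $\frown$ iff their nodes are linked. Hence the body of $(x_a,s)$ has as its $\nu$-value the bodies of those $(y,E)$ with $s\in E$. This gives $\mathrm{Dom}$, and the intersection graph of these values is isomorphic to $\Gamma$. The nodes $(z,s)$ witness $\mathrm{Rich}_j$.

Consider a cut of the class $X_j$. If it also splits a class of agent 2, that class belongs to some node $(z,s)$. The part without the handle is then included in $zb$, which $\Diamond_j$ forbids. Thus a $\Diamond_j$-step changes only the class $X_j$. It follows that $\mathrm{Tidy}$, $\mathrm{Rich}_j$ and $\mathrm{Stable}_j$ hold at all the required stages. ∎

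We can now finish the classification.

*Proof of Theorem 4.* Proposition 8 gives the upper bounds. Propositions 13 and 14 give the lower bounds in items 1 and 2.

For item 3, Lemmas 18 and 19 show that $\mathrm{Ax}\wedge\theta^\dagger$ is satisfiable iff $\theta$ holds in some countable graph. They also show that it has a finite model iff $\theta$ holds in some finite graph.

By the standard coding of relational structures in graphs [16, §5.5], there are first-order formulas that define a copy of $(\mathbb N,+,\times)$ on a set of vertices of some countable graph. Given a sentence $\eta$ of second-order arithmetic, let $\theta$ say that the structure defined by these formulas satisfies the second-order Peano axioms and $\eta$. Those axioms are categorical, so $\theta$ has a countable model iff $\eta$ is true.

This reduces $\mathrm{Th}_2(\mathbb N)$ to satisfiability. The statement about validity follows because negation reduces $\mathrm{Th}_2(\mathbb N)$ and its complement to each other. The statement about finite models follows from Trakhtenbrot's theorem: finite satisfiability of first-order sentences about graphs is $\Sigma^0_1$-complete (see [9]).

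Finally, all the models we constructed have finitely many states. To make an agent fully aware, add one class containing all her missing plans. This class contains $\epsilon$, which has no feature, so it is included in no marker and admits no cut. In Lemma 19, it shares only one plan with each node class of the other agent, so their cuts never split it. All the verifications remain valid. ∎

**Corollary 20.** *The logic $\mathcal L(\mathcal N,\mathcal A)$ is recursively axiomatizable iff every group in $\mathcal A$ is a singleton. Otherwise, no effective system with $\omega$-rules is sound and complete for it.*

*Proof.* A decidable set of validities is a recursive axiomatization. The theorems of an effective system with $\omega$-rules form a $\Pi^1_1$ set, whereas $\mathrm{Th}_2(\mathbb N)$ lies at no level of the analytical hierarchy. ∎

## 8 Public announcements

We now extend the static language with the standard announcement operator [18]. The formula $[!\chi]\varphi$ holds at $w$ iff $\chi$ fails at $w$ or $M|\chi,w\models\varphi$. Here $M|\chi$ restricts the LTS to the $\chi$-states and keeps all classes.

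We treat two semantics together. The *general* one allows all models. The *plain* one has a single agent whose classes are all the singletons $\{\sigma\}$. This is Wang's semantics [21].

For either semantics, let $\mathsf{PA}$ consist of all substitution instances of its static validities, modus ponens, necessitation for $\mathsf A$ and for $[!\chi]$, and the following schemas.

| Name | Schema |
|---|---|
| Dist | $[!\chi](\varphi\to\psi)\to([!\chi]\varphi\to[!\chi]\psi)$ |
| Atom | $[!\chi]p\leftrightarrow(\chi\to p)$ |
| Neg | $[!\chi]\neg\varphi\leftrightarrow(\chi\to\neg[!\chi]\varphi)$ |
| Univ | $[!\chi]\mathsf A\varphi\leftrightarrow(\chi\to\mathsf A[!\chi]\varphi)$ |
| Comp | $[!\chi][!\psi]\varphi\leftrightarrow[!(\chi\wedge[!\chi]\psi)]\varphi$ |
| Top | $[!\top]\varphi\leftrightarrow\varphi$ |
| Ext | $\mathsf A(\chi\leftrightarrow\psi)\to([!\chi]\varphi\leftrightarrow[!\psi]\varphi)$ |

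There is no reduction axiom for $\mathsf{Kh}_i$. None is needed, because abilities in different restrictions of a model turn out to be independent.

Fix a finite set $P$ of variables. For $X\subseteq2^P$, let $\hat X$ be a propositional formula defining $X$. An *ability relation* on a non-empty $X$ is a relation $F\subseteq2^X\times2^X$ such that:

- $(U,\varnothing)\in F$ iff $U=\varnothing$;
- if $(U,T)\in F$, $U'\subseteq U$ and $T\subseteq T'\subseteq X$, then $(U',T')\in F$;
- in the plain case, $F$ is also reflexive and transitive.

**Lemma 21.** *Let $\varnothing\neq\mathcal V\subseteq2^P$. For each agent $i$ and each non-empty $X\subseteq\mathcal V$, choose any ability relation $F_i^X$ on $X$. There is a model $M$ of the relevant semantics, realizing exactly the valuations in $\mathcal V$, such that for all such $X$ and all $U,T\subseteq X$,*
$$M|\hat X\models\mathsf{Kh}_i(\hat U,\hat T)\quad\text{iff}\quad(U,T)\in F_i^X.$$

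*Proof.* A *task* is a tuple $t=(i,X_t,U_t,T_t)$ with $(U_t,T_t)\in F_i^{X_t}$ and $U_t\ne\varnothing$. Let $Q$ consist of $0$, all tasks $t$, and all pairs $(t,v)$ with $v\in X_t$. Write $Q_t=\{(t,v):v\in X_t\}$. The states are $\mathcal V\times Q$, labeled by their first coordinate. Each task has three actions:

- $a_t$ leads from every state of $U_t\times Q$ to every state of $\mathcal V\times Q_t$;
- $b_t$ leads from $(u,(t,v))$ to $(v,t)$, provided that $u\in X_t$;
- $c_t$ leads from every state of $X_t\times\{t\}$ to every state of $T_t\times Q$.

In $M|\hat X$, the action $a_t$ reaches all of $X\times Q_t$. The action $b_t$ is executable throughout this set iff $X\subseteq X_t$ and $X_t\subseteq X$. Hence, for $U\neq\varnothing$, the plan $a_tb_tc_t$ witnesses $(U,T)$ in $M|\hat X$ iff $X=X_t$, $U\subseteq U_t$ and $T_t\subseteq T$.

In the general case, give agent $i$ the classes $\{a_tb_tc_t\}$ for her tasks, together with one class containing an action without transitions. The equivalence follows.

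In the plain case, we must also consider all other plans. Take a plan that is SE on $U\times Q\ne\varnothing$ in $M|\hat X$. We claim that the set reached after each prefix has one of three forms:

1. $Y\times Q$, with $(U,Y)\in F^X$;
2. $X\times Q_t$, with $(U,U_t\cap X)\in F^X$;
3. $X\times\{t\}$, with $X_t=X$ and $(U,U_t)\in F^X$.

In each form, the set $Y$ of valuations reached satisfies $(U,Y)\in F^X$. Initially, form 1 holds by reflexivity. Executing $a_t$ requires $Y\subseteq U_t$ and gives form 2. The action $b_t$ can follow only form 2 for the same task, with $X_t=X$, and gives form 3. The action $c_t$ can follow only form 3 for the same task, and gives form 1 by transitivity. Thus no plan witnesses a pair outside $F^X$. ∎

**Theorem 22.** *Under both semantics, $\mathsf{PA}$ proves exactly the valid formulas, and satisfiability is NP-complete.*

*Proof.* Soundness follows directly from the semantic clauses. For completeness, let $\Delta$ be a maximal consistent set containing $\varphi$, and let $P$ contain the variables of $\varphi$. Let $\mathcal V$ be the least subset of $2^P$ with $\mathsf A\hat{\mathcal V}\in\Delta$. For non-empty $X\subseteq\mathcal V$, put
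$$\Delta_X=\{\psi:\mathsf A[!\hat X]\psi\in\Delta\}.$$

This set contains all theorems and is closed under modus ponens. By Dist, Atom and Neg, a propositional formula over $P$ belongs to it iff it is true throughout $X$. In particular, $\Delta_X$ is consistent. By Univ, Neg and the S5 laws for $\mathsf A$, it contains $\mathsf A\psi$ if it contains $\psi$, and contains $\neg\mathsf A\psi$ otherwise. Since each $\mathsf{Kh}_i$-formula is equivalent to its necessitation, $\Delta_X$ decides all such formulas.

The static validities now show that
$$F_i^X=\{(U,T)\in2^X\times2^X:\mathsf{Kh}_i(\hat U,\hat T)\in\Delta_X\}$$
is an ability relation. Let $M$ be given by Lemma 21. We prove the following by induction on formulas $\psi$ over $P$, for all $X$ simultaneously:

$(\ast)$ There is $Y\subseteq X$ such that $\psi\leftrightarrow\hat Y$ holds throughout $M|\hat X$ and belongs to $\Delta_X$.

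The propositional cases are immediate. For $\mathsf{Kh}_i$, use the induction hypothesis and closure under $\mathsf A$ to replace its arguments by $\hat U$ and $\hat T$. Then apply Lemma 21.

For $[!\chi]\psi$, the induction hypothesis and Ext let us replace $\chi$ by some $\hat Y$ with $Y\subseteq X$. If $Y=\varnothing$, the resulting formula is both valid and provable, by Neg. Otherwise, the induction hypothesis at $Y$ gives $Z\subseteq Y$ with $\psi\leftrightarrow\hat Z$ in $\Delta_Y$. By Comp and Ext, $[!\hat Y](\psi\leftrightarrow\hat Z)\in\Delta_X$. Hence $\Delta_X$ contains $[!\hat Y]\psi\leftrightarrow(\hat Y\to\hat Z)$, which also holds throughout $M|\hat X$. This proves $(\ast)$.

By Ext and Top, $\Delta_{\mathcal V}\subseteq\Delta$. The set that $(\ast)$ assigns to $\varphi$ at $\mathcal V$ is therefore non-empty, so $\varphi$ is satisfiable.

NP-hardness is inherited from propositional logic. For membership, take a model satisfying a formula $\varphi$ of length $n$. Each occurrence of a subformula is evaluated in the restriction to some set of valuations, its *context*, and defines a subset of that context. We ignore occurrences with empty context. Together with $\varnothing$, these make $O(n)$ sets. Keep one valuation witnessing each non-inclusion between them.

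A certificate consists of these $O(n^2)$ valuations and the truth values of the $\mathsf{Kh}$-occurrences. From it, compute all the restricted sets and check that $\varphi$ holds somewhere. Then check, for each context and agent, that some ability relation contains the pairs declared true and omits those declared false. This amounts to two conditions.

- No true pair is $(U,\varnothing)$ with $U\ne\varnothing$.
- No false pair $(U,T)$ has $U=\varnothing$, or admits true pairs $(U_1,T_1),\dots,(U_s,T_s)$ with $U\subseteq U_1$, $T_j\subseteq U_{j+1}$ for $j<s$, and $T_s\subseteq T$.

In the general case we take $s=1$. In the plain case any $s\ge0$ is allowed, where $s=0$ means $U\subseteq T$. This is the reachability test used for the static logic in [2, 3].

Both conditions can be checked in polynomial time. They depend only on inclusions, so the certificate extracted from a model passes. Conversely, Lemma 21 turns any passing certificate into a model of $\varphi$, using the least ability relation for sets that are not contexts. ∎

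## 9 Final remarks

Knowing how responds very differently to the two kinds of update. Announcements about states need seven further axiom schemas and do not raise the complexity. Refinements reveal the structure of the agents' uncertainty, which the static language cannot see. This structure remains decidable when the plans are named or the agents learn separately. When two agents share an arbitrary refinement, the overlaps between their classes encode all of second-order arithmetic.

**Future work.** For the decidable refinement logics we have proved that a recursive axiomatization exists, but we have not given a natural Hilbert system. Finding one is the clearest remaining task. It would also be useful to identify conditions on the overlaps between classes under which joint learning becomes decidable.
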